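# Tight Exponents for W[1]-hard Problems Parameterized by Rank-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamiltonian Cycle, Edge Dominating Set, Max Cut and Chromatic Number are solvable in polynomial time on graphs of bounded rank-width $r$. For each of them, the degree of the best known polynomial is far above the best known lower bound. We close all four gaps.

(i) Hamiltonian Cycle and Edge Dominating Set can be solved in time $f(r)n^{3r+O(1)}$, where the previous bound was $n^{2^{O(r)}}$. For linear rank-width the exponent becomes $r+O(1)$, which is optimal up to the additive constant under the pw-SETH.

(ii) Under the pw-SETH, the optimal exponent for Max Cut is $\Theta(2^r)$.

(iii) Under the pw-SETH, the optimal exponent for Chromatic Number is $2^{r^2/4\pm O(r)}$.

The algorithms in (i) rest on a lemma about transportation problems: on a bipartite graph of binary rank $r$, roughly $r\log n$ bits of information about the supplies certify feasibility.

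## 1 Introduction

Clique-width and rank-width are the two standard measures of how well a dense graph decomposes. They are bounded on the same classes, since rank-width $r$ and clique-width $k$ satisfy $r\le k\le 2^{r+1}-1$ [19]. On such classes every MSO$_1$ problem is fixed-parameter tractable [4]. Rank-width has two advantages: it can be exponentially smaller, and optimal decompositions can be computed in FPT time [11].

Four classical problems fall outside this meta-theorem. Hamiltonian Cycle asks for a cycle through all vertices, and Edge Dominating Set for a smallest set of edges whose endpoints cover all edges. Max Cut asks for a bipartition crossed by the most edges, and Chromatic Number for a partition into the fewest independent sets. All four are W[1]-hard parameterized by clique-width [5, 6]. The first three can be solved in time $n^{O(k)}$ [2, 6] and the last in time $n^{2^{O(k)}}$ [13], with matching lower bounds under the ETH [6, 7].

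For rank-width the optimal exponents have remained open. To our knowledge, the only lower bounds are those inherited from clique-width. The best upper bounds come from converting to a clique-width expression or from the work of Ganian, Hliněný and Obdržálek [9].

**Our Contribution.** We determine the exponent of $n$ for all four problems. The algorithms are deterministic and unconditional. The lower bounds assume the primal pathwidth SETH (pw-SETH) of Lampis [15], and they hold already for linear rank-width.

| Problem | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| Hamiltonian Cycle | not $o(r)$ | $O(2^r)$ | $\Theta(r)$ |
| Edge Dominating Set | not $o(r)$ | $O(2^r)$ | $\Theta(r)$ |
| Max Cut | not $o(r)$ | $O(2^r)$ | $\Theta(2^r)$ |
| Chromatic Number | not $2^{o(r)}$ | $2^{O(r^2)}$ | $2^{r^2/4\pm O(r)}$ |

For the first two problems we obtain the sharper value $r\pm O(1)$ for linear rank-width, and likewise for linear clique-width.

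In basing our lower bounds on the pw-SETH, we follow Lampis and Vasilakis [16], who obtained tight bounds for Induced Matching. Their algorithm replaces the exact states of a dynamic program by *merged* states. Their lower bound carries an assignment along a path decomposition through chains of block gadgets. Our proofs have loosely similar features, with states that are large counters.

The natural dynamic program for Hamiltonian Cycle keeps a counter for each of the $2^r$ neighborhood classes of a cut. We show that these counters can be merged so that, at each order of magnitude, only $r$ sums matter and each contributes one bit. The merging in [16] is an invertible change of basis. Ours loses information, but it preserves the existence of a solution. For the lower bounds, we pack the variables of a bag into counters. The problems then differ in how many counters they can address across a cut of rank $r$: about $r$, $2^r$, or $2^{r^2/4}$.

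**Related Work.** The closest result is due to Bergougnoux, Chekan and Kratsch [1]. For multi-clique-width $k$, they solve Hamiltonian Cycle and Edge Dominating Set in time $n^{O(k)}$ and exclude time $n^{2^{o(k)}}$ for Max Cut under the ETH. In their setting the edges of a cut are covered by $k$ bicliques. A cut of rank $r$ can require $2^r-1$ bicliques, as the inner product matrix shows, so those algorithms do not give our bounds.

Bergougnoux, Korhonen and Nederlof [3] proved the first tight FPT lower bounds for rank-width. We borrow their idea of comparing two matrices across a cut of small rank. Our treatment of connectivity uses Kotzig's argument for alternating Euler tours [14], as does [2]. Triangular submatrices were related to representative sets in [10, 18]. The intermediate problem in our reductions is a variant of integer programming of bounded path-width, for which SETH-based bounds appear in [8].

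Recent preprints report that the ETH is false; see the account in [12]. The pw-SETH measures a formula by its pathwidth instead of its number of variables, and we know of no refutation of it.

## 2 Preliminaries

The input graph $G=(V,E)$ is simple and has $n\ge3$ vertices. The set $\mathbb N$ contains $0$, and logarithms are binary. For a vector $a$ and an index set $S$ we write $a(S)=\sum_{i\in S}a_i$. The letter $f$ denotes a computable function, which may change between occurrences. Constants in exponents are absolute. We use Lenstra's theorem [17]: a system of linear inequalities in $d$ integer variables can be solved in time $f(d)$ times a polynomial in its encoding length.

**Rank-width.** For $A\subseteq V$, let $\bar A=V\setminus A$, and let $M_A$ be the $A\times\bar A$ adjacency matrix over $\mathbb F_2$. A *rank decomposition* is a rooted binary tree whose leaves are the vertices of $G$. We identify each node with the set of leaves below it. The *width* is the largest rank of $M_A$ over all nodes $A$, and the *rank-width* is the least possible width. An optimal decomposition can be found in time $f(r)n^3$ [11]. By re-rooting, we may assume that the children of the root are $V\setminus\{v_0\}$ and $\{v_0\}$ for some vertex $v_0$. We also assume $r\geq 1$.

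A *layout* is an ordering of $V$. Its width is the largest rank of $M_A$ over all prefixes $A$, and the least width of a layout is the *linear rank-width*. A layout gives a decomposition in which every internal node has a leaf child. We say that a layout *has $k$ groups* if each prefix splits into at most $k$ groups of vertices with the same neighbors outside the prefix. Such a layout has width at most $k$ and witnesses linear clique-width at most $k+1$. Conversely, a linear clique-width expression with $k$ labels gives a layout with $k$ groups.

Let $A$ be a node of a decomposition of width $r$. Partition $A$ into *classes* of vertices with the same neighbors in $\bar A$, and let $I_A$ be the set of these classes. Define $J_A$ in the same way for $\bar A$. Both sets have at most $2^r$ elements. A class of $I_A$ and a class of $J_A$ are either completely adjacent or completely non-adjacent. This defines a bipartite graph $H_A$ on $I_A\cup J_A$, whose biadjacency matrix has rank at most $r$. If $A$ has children $A_1,A_2$, then each class of a child lies within a class of $A$. Moreover, a class of $A_1$ and a class of $A_2$ are completely adjacent or completely non-adjacent.

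**pw-SETH.** The hypothesis states that for no $\varepsilon>0$ can 3-SAT be solved in time $(2-\varepsilon)^p|\varphi|^{O(1)}$, given a formula $\varphi$ and a path decomposition of its primal graph of width $p$ [15].

All our reductions start from the following problem, which we call Balancing. The input is a matrix $D$ over $\mathbb N$ with even row sums and no zero row or column. The question is whether $Ds=0$ for some vector $s$ with entries $\pm1$. The *weight* $W$ is the sum of all entries of $D$. The *interval* of a row runs from its first to its last nonzero column. The *width* of $D$ is the largest number of intervals containing a single column.

We view the entry $D_{Rj}$ as that many *units*, each belonging to row $R$ and column $j$. Let $2\beta_R$ be the number of units of row $R$. A solution is then a choice of columns that contains exactly $\beta_R$ units of every row $R$. If the width is at most $w$, greedy interval coloring assigns one of $w$ *addresses* to each row, so that rows with equal addresses have disjoint intervals.

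**Lemma 1.** *If, for some $K\ge2$, Balancing on matrices of width at most $K+5$ can be solved in time $O(W^{K-1})$, then the pw-SETH is false.*

*Proof.* Let $\varphi$ have $m$ clauses, each with three literals, possibly repeated. Add a new variable $F$ to every bag, and add the literal $F$ to every clause. Then $\varphi$ is satisfiable if and only if some assignment makes the four literals of each clause not all equal. Indeed, such an assignment can be complemented if necessary to make $F$ false.

Choose for each clause a bag containing it, and list these bags in order as $B_1,\dots,B_m$. Let $h=\lceil (p+2)/K\rceil$. By interval coloring, give each variable a slot $(i,j)$ with $1\le i\le K$ and $0\le j<h$, so that variables sharing a bag have different slots. Create a column $(v,t)$ for each $v\in B_t$.

*Link rows.* For each $t<m$ and each $i$, create a row $(t,i)$. For every $v\in B_t\cap B_{t+1}$ with slot $(i,j)$, this row has entry $2^j$ in columns $(v,t)$ and $(v,t+1)$. A combination of distinct powers of two with coefficients in $\{-1,0,1\}$ vanishes only if all coefficients are zero. Hence the link rows hold exactly when $s_{v,t}=(-1)^t\sigma(v)$ for some assignment $\sigma$ of signs to the variables.

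*Clause rows.* In clause $t$, represent a positive literal $v$ by column $(v,t)$. Represent a negative literal $\neg v$ by a new column, and add a row with entry $1$ in this column and in $(v,t)$. Finally, add a row that sums the four representing columns and two new slack columns. It can be balanced exactly when the four literals are not all equal.

Delete zero rows and columns. The matrix has a solution if and only if $\varphi$ is satisfiable. Order the columns by $t$, then by the first slot coordinate, with the new columns of clause $t$ last. A column $(v,t)$ with slot $(i,j)$ can lie only in the link intervals $(t-1,i')$ with $i'\ge i$ and $(t,i')$ with $i'\le i$. A new column lies in at most $K$ link intervals. Each column lies in at most four other intervals, so the width is at most $K+5$.

The weight is $O(mK2^{p/K})$. The assumed algorithm therefore decides $\varphi$ in time $2^{(1-1/K)p}|\varphi|^{O(1)}$. ∎

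In the lower bounds below, $r$ and $K$ are large constants. Each reduction takes time $W^{O(1)}$, which is negligible next to $W^{K-1}$.

## 3 Hamiltonian Cycle

We first show that the exponent must grow linearly with $r$. We then give an algorithm with a linear exponent.

### 3.1 Lower Bound

**Theorem 2.** *There is a constant $c$ such that the following holds for all large $r$. Unless the pw-SETH is false, Hamiltonian Cycle cannot be solved in time $O(n^{r-c})$, even given a layout with $r$ groups.*

*Proof.* Let $D$ have $g$ columns, weight $W$ and width $w$. We first build a digraph.

*Block gadgets.* For every unit $u$, create vertices $u^1,u^2,u^3$, with arcs in both directions between $u^2$ and each of $u^1,u^3$.

*Column gadgets.* Create *stations* $c_0,\dots,c_g$. If column $j$ has units $u_1,\dots,u_t$, add the arcs $c_{j-1}c_j$, $c_{j-1}u_1^1$, $u_t^3c_j$, and $u_i^3u_{i+1}^1$ for $i<t$.

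*Row gadgets.* For each row $R$, create $\beta_R$ *collectors*, each with an arc to $u^3$ for every unit $u$ of $R$. Call $c_0$ and the collectors *sources*, and call $c_g$ and the vertices $u^1$ *sinks*. Add an arc from every sink to every source.

*Correctness.* A Hamiltonian cycle traverses each unit either forwards, as $u^1u^2u^3$, or backwards. A forward unit uses both of its column arcs, and a backward unit uses neither. So all units of a column have the same direction. A backward unit is entered from a collector of its row, and every collector is followed by a backward unit of its row. Thus row $R$ has exactly $\beta_R$ backward units, and we have a solution.

Conversely, take a solution. Walk from $c_0$ to $c_g$ through the units of the unchosen columns. Give each chosen unit $u$ its own collector $x$ of the same row, and take the path $xu^3u^2u^1$. These paths partition the vertices, and each runs from a source to a sink. They can therefore be joined into one cycle.

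Now replace each vertex $x$ by a path $x^-x^0x^+$ and each arc $xy$ by an edge $x^+y^-$. This standard transformation preserves Hamiltonicity and gives an undirected graph with $O(W)$ vertices.

*Width.* Start the layout with $c_0$. For each column $j$, list its units, then the collectors of the rows that end at $j$, then $c_j$. In a prefix, make singleton groups of the $O(1)$ vertices that come from the last two units, the last two stations and the last collector. Group the remaining vertices as follows:

- the vertices $(u^3)^-$ of one row, for each row whose interval contains the current column;
- the vertices $x^-$ of sources;
- the vertices $x^+$ of sinks;
- all other vertices, which have no neighbor outside the prefix.

This gives $w+O(1)$ groups. Lemma 1 with $w=K+5$ completes the proof. ∎

### 3.2 Algorithm

**Theorem 3.** *Hamiltonian Cycle can be solved in time $f(r)n^{3r+O(1)}$ on graphs of rank-width $r$, and in time $f(r)n^{r+O(1)}$ given a layout of width $r$.*

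We begin with the lemma that merges states. Let $H$ be a bipartite graph with sides $I$ and $J$, and let $a\in\mathbb N^I$ and $b\in\mathbb N^J$. A *transport* from $a$ to $b$ puts non-negative real values on the edges of $H$, with sum $a_i$ at each $i\in I$ and sum $b_j$ at each $j\in J$. We call $a$ and $b$ *compatible* if an integral transport exists. By Hall's theorem, this holds if and only if $a(I)=b(J)$ and $a(S)\le b(N(S))$ for all $S\subseteq I$.

**Lemma 4.** *Suppose that $|I|,|J|\le 2^r$ and that the biadjacency matrix of $H$ has rank at most $r$ over $\mathbb F_2$. In time $f(r)n^{r+O(1)}$ one can list at most $f(r)n^{r+1}$ subsets of $\mathbb N^I$, called cells, with the following properties.*

1. *If $a$ and $b$ are compatible and $a(I)\le 2n$, then some cell contains $a$ and contains only vectors compatible with $b$.*
2. *Each cell is given by a system of linear inequalities of encoding length $f(r)n^{O(1)}$. The cells containing a given vector can be found in time $f(r)n^{O(1)}$.*

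*Proof.* Let $m=2^r$ and $L=\lfloor\log 2n\rfloor+1$. A *pattern* is a chain $H_0\supseteq H_1\supseteq\dots\supseteq H_L$ of spanning subgraphs of $H$ in which $H_L$ has no edges. There are at most $(L+1)^{m^2}\le f(r)n$ patterns. A pattern is *thin* if each $H_\ell$ has at most $r$ components that contain an edge.

For a component $C$, write $a(C)$ for $a(C\cap I)$. The *signature* of $a\in\mathbb N^I$ with respect to a pattern is the list of numbers
$$c(\ell,C)=\left\lfloor \frac{2m\,a(C)}{2^\ell}\right\rfloor,$$
where $0\le\ell\le L$ and $C$ ranges over the components of $H_\ell$ that meet $I$. A cell will be the set of all vectors with a given signature for a given thin pattern. Property 2 follows, because a vector has only one signature per pattern.

*Listing the cells.* For each thin pattern, we generate signatures by two kinds of choices.

- For $i\in I$, let $\ell_i$ be the least level at which $i$ is isolated. Choose $c(\ell_i,\{i\})$ in $\{0,\dots,2m^2-1\}$. The values $c(\ell,\{i\})$ for $\ell>\ell_i$ follow by halving and rounding down.
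- For $\ell=L-1,\dots,0$, consider each component $C$ of $H_\ell$ that has an edge. It contains some number $t\ge1$ of components of $H_{\ell+1}$ that meet $I$. Let $\Sigma$ be the sum of their values, and choose $c(\ell,C)$ in $\{2\Sigma,\dots,2\Sigma+2t-1\}$.

The signature of any vector obeys the second rule. It obeys the first whenever $a_i<m2^{\ell_i}$ for all $i$.

By thinness, the second rule is applied at most $rL$ times. The numbers $t-1$ sum to less than $m$, since they count merges of parts of $I$. As $2t\le 2\cdot2^{t-1}$, one pattern yields at most
$$(2m^2)^m\,2^{rL}\,2^m\le(4m^2)^m(4n)^r$$
signatures. This proves the bounds on the number of cells and on the time to list them.

*Choosing a pattern.* Let $a$ and $b$ be as in Property 1. Take a real transport $x$ from $a$ to $b$ that minimizes $\sum_e x_e^2$. Let $H_\ell$ consist of the edges with $x_e\ge2^\ell$. This is a pattern, since $2^L>2n$. We claim that it is thin.

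Suppose that edges $i_0j_0,\dots,i_rj_r$ lie in distinct components of $H_\ell$. The submatrix on their endpoints is singular over $\mathbb F_2$, so the subgraph of $H$ on these endpoints has an even number of perfect matchings. In particular it has a second one. Hence there is a cyclic permutation $\gamma$ of at least two of the indices such that each $i_pj_{\gamma(p)}$ is an edge of $H$.

These edges join distinct components of $H_\ell$, so their values are below $2^\ell$. The values on the edges $i_pj_p$ are at least $2^\ell$. For every $p$ moved by $\gamma$, shift a small amount from $i_pj_p$ to $i_pj_{\gamma(p)}$. This gives another transport with a smaller sum of squares, a contradiction. So the pattern is thin.

Every edge at $i$ has value below $2^{\ell_i}$, so $a_i<m2^{\ell_i}$. The signature of $a$ for this pattern is therefore listed.

*Compatibility.* Let $a'$ have the same signature. For every component $C$ of $H_\ell$ we have
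$$|a'(C)-a(C)|<\frac{2^\ell}{2m}.$$
For $\ell=0$ this forces $a'(C)=a(C)$. In particular $a'(I)=a(I)=b(J)$.

Fix $S\subseteq I$. The slack $b(N(S))-a(S)$ is the total value of $x$ on the edges between $I\setminus S$ and $N(S)$. Let $\ell$ be the least level at which none of these edges belongs to $H_\ell$. Then $S\cup N(S)$ is a union of components of $H_\ell$, and at most $m$ of them meet $I$.

If $\ell=0$, then $a'(S)=a(S)$. If $\ell>0$, then one of these edges belongs to $H_{\ell-1}$, so the slack is at least $2^{\ell-1}$, while $a'(S)-a(S)<2^{\ell-1}$. In both cases $a'(S)\le b(N(S))$. By Hall's theorem, $a'$ is compatible with $b$. ∎

Next we describe partial solutions in a form that Lemma 4 can handle.

**Routings.** We define a network with a *point* $(A,X)$ for every node $A$ and every class $X\in I_A$. If $A$ has parent $A^+$, an *up edge* joins $(A,X)$ to $(A^+,X^+)$, where $X^+$ is the class containing $X$. If $A_1,A_2$ are siblings, a *cross edge* joins $(A_1,X_1)$ and $(A_2,X_2)$ whenever $X_1$ and $X_2$ are adjacent.

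Fix a node $A\ne V$ and consider the points $(A',X)$ with $A'\subseteq A$. Those with $A'=A$ are the *top points*. A *routing at $A$* gives a multiplicity in $\mathbb N$ to every edge between these points, subject to the following rule. The *inflow* of a point is $2$ if it belongs to a leaf, and otherwise it is the total multiplicity of the up edges that reach it from below. At each point other than a top point, the inflow must equal the total multiplicity of its own up edge and its cross edges.

A point is *active* if its inflow is positive. The routing is *admissible* if every active point is connected to an active top point by edges of positive multiplicity. The *state* of the routing is $(a,\pi)$. Here $a\in\mathbb N^{I_A}$ lists the inflows of the top points, and $\pi$ partitions the active top points according to the same connectivity.

A Hamiltonian cycle $C$ induces a routing at $A$. An edge $uv$ of $C[A]$ is routed from the leaf $u$ up to a child of the lowest common ancestor of $u$ and $v$, over a cross edge, and down to $v$. An edge leaving $A$ is routed from its endpoint in $A$ up to a top point. This routing depends only on $C[A]$, and it restricts to the routings that $C$ induces at the children of $A$. It is admissible because every path of $C[A]$ is incident with an edge leaving $A$.

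Now let $Q$ be a spanning subgraph of $G[\bar A]$ whose components are paths. Every path has two *ends*, which lie at the same vertex if the path is trivial. Let $b_Y$ be the number of ends in class $Y\in J_A$. Given a state $(a,\pi)$ and an integral transport $x$ from $a$ to $b$ in $H_A$, we define the *link graph*. Its vertices are the classes on which $a$ or $b$ is positive. Two classes are adjacent if they share a block of $\pi$, if they contain the two ends of a path of $Q$, or if $x$ is positive on the edge between them.

**Lemma 5.** *Let $\rho$ be an admissible routing at $A$ with state $(a,\pi)$, and let $Q$ and $x$ be as above. If the link graph is connected, then $G$ has a Hamiltonian cycle $C$ that induces $\rho$ at $A$ and satisfies $C[\bar A]=Q$.*

*Proof.* Form a multigraph on the active points and the classes $Y$ with $b_Y>0$. It has the following edges:

- the network edges, with the multiplicities of $\rho$;
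- $x_{XY}$ edges between $(A,X)$ and $Y$;
- a loop at each leaf point, representing that vertex of $G$;
- an edge for each path of $Q$, joining the classes of its ends.

This multigraph is connected, since $\rho$ is admissible and the link graph is connected.

Call a half-edge *lower* if it belongs to an edge of one of the last two kinds, or if it is the end at which an up edge arrives from below. Call all other half-edges *upper*. At every vertex of the multigraph the two kinds are equally numerous. Pairing them at each vertex splits the edges into closed trails. Choose a pairing with the fewest trails. If there were several, two of them would share a vertex. Exchanging partners between one pair of each at that vertex would merge them. So there is a single trail.

Follow this trail after it leaves a leaf loop or a path of $Q$. By the pairing rule it ascends along zero or more up edges, takes exactly one cross edge or edge of $x$, and descends until it meets the next leaf loop or path of $Q$. The two vertices of $G$ at the ends of this segment lie in adjacent classes, so they are adjacent in $G$.

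The trail therefore describes a Hamiltonian cycle $C$. Its edges inside $\bar A$ are exactly those of $Q$. Every other edge of $C$ is routed along the part of its segment that lies in the network, so $C$ induces $\rho$. ∎

*Proof of Theorem 3.* For every node $A\neq V$ we compute a table $\mathrm{DP}_A$ of states of admissible routings. At a leaf, the table holds the only possible state.

*Internal nodes.* Let $A$ have children $A_1,A_2$. To *combine* states of $A_1$ and $A_2$, choose multiplicities for the cross edges between the top points of the two children and for the up edges leaving these points. At each such point, the chosen multiplicities must sum to its inflow. The resulting vector $a$ is linear in these multiplicities. Admissibility and the resulting partition $\pi$ depend only on the partitions of the children and on which multiplicities are positive.

A *key* is a triple $(\pi,a^0,Z)$. Here $\pi$ is a partition of a subset of $I_A$, the vector $a^0$ lies in $\{0,\dots,2^r\}^{I_A}$, and $Z$ is a cell of Lemma 4 for $H_A$. There are $f(r)n^{r+1}$ keys. For each key, we test whether some pair of stored states of the children combines into an admissible state $(a,\pi)$ with $a-a^0\in Z$. If so, we store one such state.

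For a fixed pair and key, we try all sets of positive multiplicities. Each trial is an integer program in $f(r)$ variables. The table is thus computed in time $f(r)n^{3r+O(1)}$.

If one child is a leaf, its inflow is $2$, so a pair of states has only $f(r)$ combinations. We enumerate them and find their keys by Property 2 of Lemma 4. This takes time $f(r)n^{r+O(1)}$.

**Claim 6.** *For every Hamiltonian cycle $C$ and node $A\ne V$, there is a Hamiltonian cycle $C'$ with $C'[\bar A]=C[\bar A]$ whose state at $A$ is in $\mathrm{DP}_A$.*

*Proof.* This is clear at a leaf. Otherwise, apply the induction hypothesis first to $A_1$ and then to $A_2$. Neither step changes the cycle inside $\bar A$, and the second does not change it inside $A_1$. So we may assume that the states of $C$ at both children are stored.

Let $(a,\pi)$ be the state of $C$ at $A$. Let $Q=C[\bar A]$, let $b$ count the ends of $Q$, and let $x$ count the edges of $C$ between each pair of classes across the cut. The link graph is connected because $C$ is a single cycle.

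Let $x^0$ be the indicator vector of the support of $x$, with sums $a^0$ on $I_A$ and $b^0$ on $J_A$. The transport $x-x^0$ shows that $a-a^0$ and $b-b^0$ are compatible. Let $Z$ be the cell that Lemma 4 provides for this pair.

The state $(a,\pi)$ is a combination of stored states and fits the key $(\pi,a^0,Z)$. So $\mathrm{DP}_A$ contains a state $(a',\pi)$ with $a'-a^0\in Z$. Take an integral transport from $a'-a^0$ to $b-b^0$ and add $x^0$ to it. The result is a transport from $a'$ to $b$ whose support contains that of $x$. The new link graph has the same vertices as the old one and contains all its edges. Lemma 5 now gives $C'$. ∎

*Wrapping up.* Let $A=V\setminus\{v_0\}$. We accept if $\mathrm{DP}_A$ contains a state with inflow $2$ on the class $N(v_0)$ and inflow $0$ elsewhere. By Claim 6, every Hamiltonian graph is accepted. By Lemma 5, applied with $Q$ consisting of the vertex $v_0$, every accepted graph is Hamiltonian. ∎

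## 4 Edge Dominating Set

The same exponents hold for Edge Dominating Set. We use the fact that the minimum size of an edge dominating set equals the minimum size of a maximal matching [20].

### 4.1 Lower Bound

**Theorem 7.** *There is a constant $c$ such that the following holds for all large $r$. Unless the pw-SETH is false, Edge Dominating Set cannot be solved in time $O(n^{r-c})$, even given a layout with $r$ groups.*

*Proof.* Let $D$ have weight $W$ and width $w$.

*Gadgets.* For each unit create two vertices $u$ and $u'$. Within each column, join all unprimed vertices to all primed vertices. For each row $R$, create $\beta_R$ collectors adjacent to the unprimed vertices of $R$. Create $W/2$ extra collectors adjacent to all primed vertices. Attach a leaf to each of the $W$ collectors. We ask for an edge dominating set of size at most $W$.

*Correctness.* Given a solution of $D$, match the unprimed vertices of chosen columns to the collectors of their rows. Match the primed vertices of the other columns to the extra collectors. The endpoints of these $W$ edges cover every edge.

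Conversely, let $F$ be an edge dominating set with $|F|\le W$. The column bicliques and the pendant edges are vertex-disjoint, and covering them takes $2W$ vertices. So $F$ is a matching that covers exactly one side of each biclique and exactly one endpoint of each pendant edge. This endpoint is the collector, since a leaf can only be matched to its collector. It follows that $F$ matches the covered unprimed vertices of row $R$ bijectively to its $\beta_R$ collectors. The columns whose unprimed side is covered form a solution.

*Width.* For each column, list its primed vertices, then its unprimed vertices, then the collectors of the rows that end there. List the extra collectors last, and place every leaf directly after its collector. Use one group for the unprimed vertices of each row whose interval contains the current column. Four more groups hold the primed vertices of the current column, the earlier primed vertices, the last collector, and everything else. The graph has $4W$ vertices and the layout has $w+4$ groups, so Lemma 1 applies. ∎

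### 4.2 Algorithm

**Theorem 8.** *Edge Dominating Set can be solved in time $f(r)n^{3r+O(1)}$ on graphs of rank-width $r$, and in time $f(r)n^{r+O(1)}$ given a layout of width $r$.*

*Proof.* A *partial solution* on $A\subseteq V$ is a vertex cover $U$ of $G[A]$ together with a matching in $G[U]$. If $A$ is a node, its state is $(|U|,\mathcal X,a)$. Here $\mathcal X$ is the set of classes that meet $A\setminus U$, and $a_X$ is the number of unmatched vertices of $U$ in class $X$. A maximal matching $M$ of $G$ induces a partial solution on $A$, consisting of the vertices of $A$ that it covers and its edges inside $A$.

*Tables.* At a leaf we store both possible states. Two states $(k_1,\mathcal X_1,a^1)$ and $(k_2,\mathcal X_2,a^2)$ of siblings can be combined if no class of $\mathcal X_1$ is adjacent to a class of $\mathcal X_2$. We may then add any number of matching edges between each pair of adjacent classes, within the limits $a^1$ and $a^2$. The first two entries of the resulting state are determined by the two given states. The third is an affine function of these numbers.

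A key is a triple $(k,\mathcal X,Z)$, where $Z$ is a cell for $H_A$. For each key we store one combination $(k,\mathcal X,a)$ of stored states with $a\in Z$, if one exists. The running times follow as in Theorem 3.

*Correctness.* We claim the following for every maximal matching $M$ and node $A$. Some maximal matching of the same size induces the same partial solution on $\bar A$ and has a stored state at $A$.

As in Claim 6, we may assume that the states of $M$ at both children are stored. Let $(k,\mathcal X,a)$ be its state at $A$, and let $b_Y$ count the vertices of $Y\in J_A$ that are matched into $A$. By Lemma 4, the table contains a state $(k,\mathcal X,a')$ with $a'$ compatible with $b$. Replace the partial solution on $A$ by one with this state. Use an integral transport to match its unmatched cover vertices to the vertices counted by $b$.

The new matching covers the same number of vertices as $M$, and its endpoints cover all edges inside $A$ and inside $\bar A$. An uncovered vertex of $A$ lies in a class of $\mathcal X$. It therefore has the same neighbors in $\bar A$ as some vertex that $M$ leaves uncovered, and these neighbors are all covered. So the new matching is maximal, which proves the claim.

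The stored states of the root with $a=0$ come from maximal matchings. By the claim, the optimum is the least value of $k/2$ among them. ∎

## 5 Max Cut

Max Cut can be solved in time $n^{O(2^r)}$ by combining [6] with [19]. We show that this exponent is optimal up to a constant factor.

**Theorem 9.** *The following holds for all large $r$. Unless the pw-SETH is false, Max Cut cannot be solved in time $O(n^{2^{r-8}})$, even given a layout of width $r$.*

*Proof.* Let $d=r-5$, and let $D$ have width at most $2^d$. Give the rows addresses in $\mathbb F_2^d$, and let $\alpha(u)$ be the address of the row of unit $u$. Order the units column by column. For a sign vector $s$, let $s_u$ be the sign of the column of $u$.

Rows with the same address are linearly ordered by their intervals. Let $U(R)$ be the set of units in $R$ and in the earlier rows with the same address. Let $\mu(u)$ be the number of rows $R$ with $u\in U(R)$. Define
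$$\mathcal E(s)=\sum_R\Big(\sum_{u\in U(R)}s_u\Big)^2=\sum_u\mu(u)+2\sum_{\substack{u<u'\\ \alpha(u)=\alpha(u')}}\mu(u')\,s_us_{u'}.$$
Then $\mathcal E(s)\ge0$, with equality if and only if $Ds=0$.

*Block gadgets.* For each unit $u$, create $\mu(u)$ *positive probes*, $\mu(u)$ *negative probes*, and a *memory vertex* $(u,y)$ for each $y\in\mathbb F_2^d$. For $u<u'$, join $(u,y)$ to the positive probes of $u'$ if $\langle y,\alpha(u)+\alpha(u')\rangle=0$. Otherwise join it to the negative probes of $u'$. Let $e_0$ be the number of these edges.

*Column gadgets.* Create a vertex $x_j$ for each column $j$. Join it to each memory vertex and each positive probe of its units by $e_0+1$ new paths of length two. Join it to each negative probe of its units by $e_0+1$ new paths of length three. Let $e_1$ be the total number of edges on these paths. We ask for a cut of size at least
$$\theta=e_1+\frac{e_0}{2}+2^{d-2}\sum_u\mu(u).$$

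*Correctness.* View a cut as an assignment of signs to the vertices, and let $s_j$ be the sign of $x_j$. Call the cut *consistent* if, for every unit $u$, its memory vertices and positive probes have sign $s_u$ and its negative probes have sign $-s_u$. An inconsistent cut misses at least $e_0+1$ path edges, so its size is below $e_1\le\theta$. In a consistent cut, the inner vertices of the paths can be placed so that all path edges are cut.

For a consistent cut, the sum of the products of the endpoint signs over the other $e_0$ edges is
$$\sum_{u<u'}\mu(u')s_us_{u'}\sum_{y}(-1)^{\langle y,\alpha(u)+\alpha(u')\rangle}=2^{d-1}\Big(\mathcal E(s)-\sum_u\mu(u)\Big).$$
The best consistent cut for $s$ therefore has size $\theta-2^{d-2}\mathcal E(s)$. So the target is reached if and only if $D$ has a solution.

*Width.* For each column, list $x_j$ and then its units. Within a unit, list the probes before the memory vertices. Follow each of these vertices by the inner vertices of its paths, one path at a time.

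Consider any prefix. The path edges leaving it have at most three endpoints inside it, so they contribute rank at most $3$. Every other edge leaving it joins a memory vertex inside to a probe outside. Such a memory vertex $(u,y)$ and such a probe of $u'$ always satisfy $u<u'$. Their adjacency is the inner product of
$$\big(y,\ \langle y,\alpha(u)\rangle,\ 1\big)\quad\text{and}\quad\big(\alpha(u'),\ 1,\ \eta\big),$$
where $\eta=1$ for positive probes and $\eta=0$ for negative ones. The width is thus at most $d+5=r$.

Since $\mu(u)\le W$, there are $O(W^2)$ probes and memory vertices, and $e_0=O(W^3)$. Hence $n=O(W^5)$. Put $K=2^d-5$. The assumed algorithm solves Balancing in time $O(W^{5\cdot2^{d-3}})$, which is $O(W^{K-1})$ for large $d$. Lemma 1 completes the proof. ∎

## 6 Chromatic Number

For Chromatic Number, a counter can be addressed by a whole subspace of the row space of a cut. The number of subspaces determines the exponent.

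### 6.1 Lower Bound

**Theorem 10.** *There is a constant $c$ such that the following holds for all large $r$. Unless the pw-SETH is false, Chromatic Number cannot be solved in time $O\big(n^{2^{r^2/4-cr}}\big)$, even given a layout of width $r$.*

*Proof.* Let $d=\lfloor(r-12)/2\rfloor$, and let $D$ have width at most $2^{d^2}$. Give each row $R$ an address $\alpha(R)\in\mathbb F_2^{d\times d}$. We build a graph by scanning the columns from left to right, and ask whether it has a coloring with $W+2$ colors. The word *existing* refers to vertices created so far. We start with two adjacent *palette vertices* $\tau_+$ and $\tau_-$.

*Row gadgets.* Just before the first column of row $R$, create a clique $P_R=P_R^+\cup P_R^-$ of palette vertices, with $|P_R^+|=|P_R^-|=\beta_R$. We call it the *pool* of $R$, and we say that the vertices of $P_R^\epsilon$ have sign $\epsilon$. Join the pool to all earlier vertices. Then, for $i=1,\dots,d$, create a *memory clique* $Q_{R,i}$ of size $2\beta_R$. Join it to all existing palette vertices outside $P_R$.

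*Column gadgets.* For column $j$, create a vertex $x_j$ adjacent to all existing pools. Then do the following for each unit $u$ of column $j$, where $R$ is its row.

1. Create a *main vertex* $u$, adjacent to $\tau_+$, $\tau_-$ and all earlier main vertices.
2. Create *probes* $u_1,\dots,u_d$. Join $u_l$ to an existing memory clique $Q_{R',i}$ if and only if $\alpha(R)$ and $\alpha(R')$ differ in entry $(l,i)$.
3. Create a clique with one vertex fewer than the existing palette, and join it to $u,u_1,\dots,u_d$.
4. For each sign $\epsilon$, create a clique $C_u^\epsilon$ with as many vertices as there are existing pool vertices of sign $-\epsilon$. Join it to $x_j$, $u$, $\tau_{-\epsilon}$ and all existing pool vertices of sign $\epsilon$.

*From a coloring to a solution.* The palette is a clique on $W+2$ vertices, so we identify its vertices with the colors. Every other vertex is adjacent to all later pools, so it uses a color that existed when it was created. It follows that $Q_{R,i}$ uses exactly the colors of $P_R$, and that $x_j$ has color $\tau_{s_j}$ for some sign $s_j$. By step 3, the probes of $u$ have the color of $u$.

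A main vertex $u$ of row $R$ takes its color from an existing pool $P_{R'}$. This color appears in every $Q_{R',i}$, so step 2 forces $\alpha(R')=\alpha(R)$. Hence either $R'=R$, or the interval of $R'$ ends before that of $R$ begins. The main vertices have distinct colors, and each row has as many main vertices as its pool has colors. By induction on the order in which the pools are created, the main vertices of $R$ use exactly the colors of $P_R$.

Let $u$ lie in column $j$, and put $\epsilon=s_j$. The clique $C_u^\epsilon$ cannot use $\tau_\epsilon$, so it uses all existing pool colors of sign $-\epsilon$. The color of $u$ therefore has sign $s_j$. Thus exactly $\beta_R$ units of each row $R$ lie in positive columns, and $Ds=0$.

*From a solution to a coloring.* Let $Ds=0$. Color $x_j$ with $\tau_{s_j}$ and $Q_{R,i}$ with the colors of $P_R$. Give the main vertices of $R$ distinct colors from $P_R$, each with the sign of its column. Give the probes of $u$ the color of $u$, and give the clique of step 3 all the other colors that existed at its creation.

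For $\epsilon=s_j$, color $C_u^\epsilon$ with the existing pool colors of sign $-\epsilon$. Color $C_u^{-\epsilon}$ with $\tau_{-\epsilon}$ and the existing pool colors of sign $\epsilon$ other than the color of $u$. A probe of row $R$ is never adjacent to a memory clique of $R$, so this coloring is proper.

*Width.* Use the order of creation as the layout. Let $e_1,\dots,e_d$ be the standard basis of $\mathbb F_2^d$. A vertex of $Q_{R',i}$ is adjacent to a later probe $u_l$ of row $R$ exactly when
$$\big\langle\,(e_i,\ \alpha(R')e_i),\ (\alpha(R)^{\mathsf T}e_l,\ e_l)\,\big\rangle=1.$$
It is never adjacent to an earlier probe. So the edges of step 2 contribute rank at most $2d$ to every prefix.

Without these edges, the layout has twelve groups:

- $\tau_+$ and $\tau_-$ (two groups);
- the newest pool and the union of the older pools, each split by sign (four groups);
- the current vertex $x_j$, the current main vertex, and its probes (three groups);
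- the older main vertices;
- the clique of non-palette vertices under construction;
- everything else.

The width is therefore at most $2d+12\le r$.

The graph has $O(W^2)$ vertices. By Lemma 1 with $K=2^{d^2}-5$, an algorithm with exponent at most $(K-1)/2$ falsifies the pw-SETH. Since $d^2=r^2/4-O(r)$, the theorem follows. ∎

### 6.2 Algorithm

The matching upper bound uses the subspace states of [9]. We combine them by integer programming.

**Theorem 11.** *Chromatic Number can be solved in time $f(r)\,n^{2^{r^2/4+O(r)}}$ on graphs of rank-width $r$.*

*Proof.* The *type* of a nonempty independent set $S\subseteq A$ is the span of its rows in $M_A$. The space $\mathbb F_2^r$ has at most $4\cdot2^{j(r-j)}$ subspaces of dimension $j$. So the number $t$ of types is at most $4(r+1)2^{r^2/4}$. For each node $A$, we store all vectors that count, by type, the parts of some partition of $A$ into independent sets. There are at most $(n+1)^t$ such vectors.

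The type of $S$ determines its neighborhood in $\bar A$. For siblings $A_1,A_2$, the types of $S_1\subseteq A_1$ and $S_2\subseteq A_2$ therefore determine whether $S_1\cup S_2$ is independent. They also determine the types of $S_1$, $S_2$ and $S_1\cup S_2$ at the parent.

Every partition at the parent arises from partitions at the children by uniting some disjoint pairs of parts, one from each child. Given two stored vectors and a candidate vector for the parent, the existence of such a pairing is an integer program with one variable per pair of types. Trying all triples of vectors takes time $f(r)n^{3t+O(1)}$. The chromatic number is the least sum of entries of a vector stored at the root. ∎

## 7 Conclusion

We have determined, under the pw-SETH, how the exponents of four classical problems depend on rank-width. Hamiltonian Cycle and Edge Dominating Set have linear exponents, as they do for clique-width. Max Cut has exponent $\Theta(2^r)$, and Chromatic Number has exponent $2^{r^2/4\pm O(r)}$.

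Several questions remain. For the first two problems, the leading constant is $1$ on layouts, but on general decompositions we only know that it lies between $1$ and $3$. We made no attempt to reduce the factor $f(r)$, which is at least doubly exponential in our algorithms. Finally, Lemma 4 preserves the existence of solutions but not their number. It would be interesting to know whether Hamiltonian cycles can also be counted in time $f(r)n^{O(r)}$.
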